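\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A short proof of the asymptotic formula for the maximum spectral radius
of nonregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\lambda_1(n,\Delta)$ for the largest spectral radius of a connected
nonregular graph with $n$ vertices and maximum degree $\Delta\ge3$. We give a
short, self-contained proof that
$\lambda_1(n,\Delta)=\Delta-c_\Delta\pi^2/(4n^2)+O_\Delta(n^{-3})$, where
$c_\Delta$ is $\Delta-1$ or $2(\Delta-2)$ according as $\Delta$ is odd or even.
This contains Liu's conjecture and the quantitative form of it proved by Cha
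and Shan. The main step is to sum the eigenvalue equations over the threshold
sets of the Perron vector and to add the resulting identities with explicit
weights. One argument covers both parities.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Let $G$ be a connected graph with maximum degree $\Delta$ and largest adjacency
eigenvalue $\lambda_1(G)$. The difference $\Delta-\lambda_1(G)$ is zero when
$G$ is regular and positive otherwise. Stevanovi\'c~\cite{Stevanovic2004}
bounded it from below in the nonregular case. His estimate was improved
in~\cite{CGN2007} and then by Cioab\u{a}~\cite{Cioaba2007}, whose bound is
$1/(nD)$ for a graph with $n$ vertices and diameter $D$.

Denote by $\mathcal G^*(n,\Delta)$ the family of connected nonregular graphs
with $n$ vertices and maximum degree $\Delta\ge3$, and by $\lambda_1(n,\Delta)$
the largest spectral radius in this family. Liu, Shen and Wang~\cite{LSW2007}
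showed that $\Delta-\lambda_1(n,\Delta)$ has order $n^{-2}$ for fixed $\Delta$.
The constant they predicted was refuted by Liu~\cite{Liu2024}, who settled the
cases $\Delta=3,4$ and put forward a different one. Put
\[
c_\Delta=\begin{cases}\Delta-1,&\Delta\text{ odd},\\
2(\Delta-2),&\Delta\text{ even}.\end{cases}
\]

\begin{conjecture}[Liu {\cite[Conjecture~7.1]{Liu2024}}]
If $\Delta\ge3$ is fixed, then $n^2(\Delta-\lambda_1(n,\Delta))$ tends to
$c_\Delta\pi^2/4$ as $n\to\infty$.
\end{conjecture}

The conjecture is now known to be true. Huang and Yang~\cite{HY} proved it for
odd $\Delta\ge5$. Fan, Kang and Chen~\cite{FKC} proved it for all odd $\Delta$
and also found the next term, which has order $n^{-3}$. Zhu~\cite{Zhu} proved
it for every $\Delta$, by completing two copies of an extremal graph to a
regular graph and applying his asymptotic formula for the minimum algebraic
connectivity. Cha and Shan~\cite{CS} obtained the error term
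$O_\Delta(n^{-5/2})$ from two results of Abdi and Ghorbani, a resistance
bound~\cite{AGI} and a formula for the minimum algebraic connectivity in even
degree~\cite{AGII}. Thus, for even $\Delta$, both proofs rest on the solution
of an extremal problem for regular graphs. We give a direct proof of the
following statement, which implies the main theorem of~\cite{CS}.

\begin{theorem}\label{thm:main}
Let $\Delta\ge3$ and $n\ge\Delta+3$. Then
\[
4c_\Delta\sin^2\frac{\pi}{4n+12\Delta^2+2}
\le\Delta-\lambda_1(n,\Delta)
\le\frac{c_\Delta\pi^2}{4(n-\Delta-2)^2}.
\]
In particular, for fixed $\Delta$,
\[
\lambda_1(n,\Delta)=\Delta-\frac{c_\Delta\pi^2}{4n^2}+O_\Delta(n^{-3})
\qquad(n\to\infty).
\]
\end{theorem}

The contribution here is the proof. The error term $O_\Delta(n^{-3})$ is known
for odd $\Delta$~\cite{FKC}, and for even $\Delta$ it should also follow by
combining Zhu's reduction with~\cite{AGII}.

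As in \cite{AGII,FKC,Zhu}, we order the vertices along an eigenvector and count
the edges across consecutive cuts. Parts (a) and (b) of Lemma~\ref{lem:cuts}
are taken from that work. The summed eigenvalue equation~\eqref{eq:flux}, and a
count similar to Case~2 of Lemma~\ref{lem:load}, appear in~\cite{AGII}. Those
papers go on to divide the order into intervals and to minimize or estimate a
quadratic form on each. Our new step replaces this by a single linear
combination of the summed equations, with weights computed from the sizes of
nearby cuts. No effective resistances, interpolation or structure theorems are
needed. For the upper bound on $\Delta-\lambda_1(n,\Delta)$ we use the known
clique chains (see \cite{AGII,CS,Liu2024}) and follow the trial-vector argument
of~\cite{CS}.

Section~\ref{sec:preliminaries} sets up the cuts and the comparison graphs.
The weights are constructed in Section~\ref{sec:weights}, and
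Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

All graphs are simple, and $A(G)$ is the adjacency matrix of $G$. Fix
$\Delta\ge3$. Let $\kappa=1$ if $\Delta$ is odd and $\kappa=2$ if $\Delta$ is
even, so that
\[
c:=c_\Delta=\kappa(\Delta-\kappa)\le2(\Delta-2).
\]
Suppose that a finite graph $G$ is an induced subgraph of a graph $H$ in which
every vertex of $G$ has degree $\Delta$. If $y\in\mathbb R^{V(G)}$ is extended
to $H$ by zero, then
\begin{equation}\label{eq:laplace}
\bigl((\Delta I-A(G))y\bigr)_v=\sum_{u:\,uv\in E(H)}(y_v-y_u),\qquad
y^{\mathsf T}(\Delta I-A(G))y=\sum_{uv\in E(H)}(y_u-y_v)^2.
\end{equation}

Let $G\in\mathcal G^*(n,\Delta)$ have vertices $1,\ldots,n$, in any order.
Attach new pendant vertices until each of $1,\ldots,n$ has degree $\Delta$,
label the new vertices $0,-1,-2,\ldots$, and call the resulting graph
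$\widehat G$. (This is the grounding used in \cite{CS,FKC}, with the ground
split up to keep the graph simple.) The \textit{length} of an edge $uv$ is
$|u-v|$. For $0\le i<n$, the \textit{cut} $C_i$ is the set of edges $uv$ of
$\widehat G$ with $u\le i<v$. Indices of cuts always lie in
$\{0,\ldots,n-1\}$. For an integer $s\ge1$, put
\[
q_i=|C_i|,\qquad K_{ik}=|C_i\cap C_k|,\qquad
\sigma_i(s)=\sum_{uv\in C_i}\min\{|u-v|,s\}.
\]
Note that $\sigma_i(s)$ is nondecreasing in $s$.

\begin{lemma}\label{lem:cuts}
The cuts have the following properties.
\begin{enumerate}
\item[\textup{(a)}] Each $q_i$ is a positive multiple of $\kappa$.
\item[\textup{(b)}] If $1\le t\le\Delta$, then $q_i+q_{i+t}\ge t(\Delta+1-t)$.
\item[\textup{(c)}] $\sigma_i(2)\ge2q_i-1$, $\sigma_i(3)\ge3q_i-4$ and
$\sigma_i(4)\ge4q_i-10$.
\item[\textup{(d)}] If $i\ge s$, then $\sum_{k:\,|k-i|<s}K_{ik}\ge\sigma_i(s)$.
\end{enumerate}
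\end{lemma}

\begin{proof}
(a) Since $G$ is connected and nonregular, $q_i>0$. Moreover, $q_i$ equals
$\Delta(n-i)$ minus twice the number of edges inside $\{i+1,\ldots,n\}$.

(b) Each of the vertices $i+1,\ldots,i+t$ sends at least $\Delta+1-t$ edges out
of this set, and these edges lie in $C_i\cup C_{i+t}$.

(c) At most $t$ edges of $C_i$ have length $t$, so
$\sigma_i(s)\ge sq_i-\sum_{t<s}t(s-t)$.

(d) An edge $uv\in C_i$ with $u<v$ lies in $C_k$ whenever $u\le k<v$ and
$k\ge0$. At least $\min\{v-u,s\}$ of these indices satisfy $|k-i|<s$.
\end{proof}

Next we describe the comparison graphs. Let $F$ be the complement of the
disjoint union of $\kappa$ three-vertex paths and $(\Delta+2-3\kappa)/2$ single
edges. It has $\Delta+2$ vertices and is connected, since its complement is
not. The centres of the paths form a set $V_0$ of $\kappa$ vertices of degree
$\Delta-1$ in $F$, and the other vertices have degree $\Delta$. Take further
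disjoint cliques $V_1,V_2,\ldots$ whose orders repeat the pattern
$1,\Delta-\kappa,\kappa$, and join $V_k$ completely to $V_{k+1}$ for every
$k\ge0$. Any three consecutive numbers $|V_k|$ have sum $\Delta+1$ and product
$c$. In particular, we obtain an infinite connected $\Delta$-regular graph $H$.

Number the vertices of $H$ by $1,2,\ldots$, listing first $F$, then $V_1$, then
$V_2$, and so on. For $n\ge\Delta+3$, let $H_n$ be the subgraph induced by
$1,\ldots,n$. It is connected, it contains a vertex of degree $\Delta$, and
some edge of $H$ leaves it. Thus $H_n\in\mathcal G^*(n,\Delta)$.

We also need a classical eigenvalue computation.

\begin{lemma}\label{lem:min}
The largest eigenvalue of the matrix $M_N=(\min\{u,v\})_{u,v=1}^N$ is
$\bigl(4\sin^2\frac{\pi}{4N+2}\bigr)^{-1}$.
\end{lemma}

\begin{proof}
Let $\theta=\pi/(2N+1)$ and $z_u=\sin u\theta$. Then $z_0=0$, $z_{N+1}=z_N$ and
$2z_u-z_{u-1}-z_{u+1}=\rho z_u$, where $\rho=4\sin^2(\theta/2)$. Summing over
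$k\le u\le N$ gives $z_k-z_{k-1}=\rho\sum_{u=k}^Nz_u$, and summing this over
$1\le k\le v$ gives $z_v=\rho\sum_{u=1}^N\min\{u,v\}z_u$. The eigenvector
$(z_1,\ldots,z_N)$ is positive, so $1/\rho$ is the largest eigenvalue.
\end{proof}

\section{Cut weights}\label{sec:weights}

Keep the ordered graph $\widehat G$ of Section~\ref{sec:preliminaries}. We
construct positive weights $w_k$, at most $1$ on average, such that
$\sum_kK_{ik}w_k\ge c$. Each cut starts with weight $1$, and a cut with few
edges borrows extra weight in equal shares from the $\Delta+1$ cuts around it.

Call $C_i$ \textit{small} if $q_i\le\Delta-2$, and a \textit{neck} if
$q_i=\kappa$. The amount that $C_i$ borrows is
\[
\delta_i=\begin{cases}
\frac{\Delta+1}{\Delta}(\Delta-1-q_i),&q_i\in\{\kappa,\Delta-\kappa\},\\[2pt]
\frac12(\Delta-q_i),&\kappa<q_i<\Delta-\kappa,\\[2pt]
0,&q_i>\Delta-\kappa.
\end{cases}
\]
Thus $0\le\delta_i\le\Delta$, and $\delta_i=0$ unless $C_i$ is small. A small
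cut that is not a neck has $q_i\ge2\kappa$. It also has
$\delta_i=\frac12(\Delta-q_i)$, except that $\delta_i$ is larger by $1/\Delta$
when $\Delta$ is even and $q_i=\Delta-2$.

Let $h=\lfloor\Delta/2\rfloor$, let $W_i$ be the set of cut indices $j$ with
$i-h\le j\le i-h+\Delta$, and define
\[
a_i=1-\frac1{\Delta+1}\sum_{j\in W_i}\delta_j,\qquad w_i=a_i+\delta_i.
\]

\begin{lemma}\label{lem:budget}
We have $a_i\ge2/\Delta$ for every $i$, and $a_i\ge(\Delta+2)/(2\Delta+2)$ if
no $C_j$ with $j\in W_i$ is a neck. Moreover,
\begin{equation}\label{eq:budget}
\sum_{i=0}^{m-1}w_i\le m+\Delta^2\qquad(1\le m\le n).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cuts}(b), two small cuts with indices in $W_i$ have total
size at least $\Delta$. They are at distance $1$ or $\Delta$, because
$t(\Delta+1-t)\ge2(\Delta-1)$ for $2\le t\le\Delta-1$. Hence there are at most
two such cuts. Put $S=\sum_{j\in W_i}\delta_j$.

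If one of them is a neck, then the other, if present, has size $\Delta-\kappa$.
So
\[
S\le\frac{\Delta+1}{\Delta}\bigl((\Delta-1-\kappa)+(\kappa-1)\bigr)
=\frac{(\Delta+1)(\Delta-2)}{\Delta},
\]
that is, $a_i\ge2/\Delta$.

If there is no neck, we claim that $S\le\Delta/2$. This is immediate when each
of the small cuts has $\delta_j=\frac12(\Delta-q_j)$. Otherwise $\Delta$ is
even, one of them has size $\Delta-2$, and the other, if present, has size at
least $4$. Then $S\le1+\frac12(\Delta-4)+2/\Delta\le\Delta/2$, as claimed.
Therefore $a_i\ge(\Delta+2)/(2\Delta+2)$, which exceeds $2/\Delta$ for
$\Delta\ge4$. For $\Delta=3$ every small cut is a neck, so here $a_i=1$.

Finally, an index $j$ with $\Delta-h\le j<m-h$ belongs to exactly $\Delta+1$ of
the sets $W_0,\ldots,W_{m-1}$, so $\delta_j$ cancels from the sum
in~\eqref{eq:budget}. At most $\Delta$ other indices $j<m$ remain, and each
contributes at most $\delta_j\le\Delta$. The indices $j\ge m$ contribute
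nonpositive terms.
\end{proof}

The following inequality is the core of the proof.

\begin{lemma}\label{lem:load}
For $\Delta\le i<n$,
\[
\Lambda_i:=\sum_{k:\,|k-i|<\Delta}K_{ik}w_k\ge c.
\]
\end{lemma}

\begin{proof}
Write $q=q_i$. Lemmas~\ref{lem:cuts}(d) and~\ref{lem:budget} give
\begin{equation}\label{eq:basic}
\Lambda_i\ge\frac2\Delta\,\sigma_i(\Delta)+\sum_{k:\,|k-i|\le1}K_{ik}\delta_k.
\end{equation}
Let $C_j$ be a neck nearest to $C_i$ and put $r=|i-j|$, with $r=\infty$ if
there is no neck. In the first two cases we assume $j\le i$. The argument for
$j>i$ is the mirror image, since the vertices between the two cuts again have
$\Delta$ distinct neighbours each.

\medskip\noindent\textit{Case 1: $r\le1$.}
If $q\in\{\kappa,\Delta-\kappa\}$ and $\sigma_i(\Delta)\ge\binom{q+1}2$, then
\eqref{eq:basic} yields
\[
\Lambda_i\ge\frac{q(q+1)}\Delta+\frac{\Delta+1}\Delta\,q(\Delta-1-q)
=q(\Delta-q)=c.
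\]
This applies when $r=0$, as $\sigma_i(2)\ge2\kappa-1=\binom{\kappa+1}2$. It
also applies when $r=1$ and all edges of $C_j$ end at the vertex $i$. Indeed,
$C_i$ then consists of the other $\Delta-\kappa$ edges at $i$, whose lengths
are distinct.

In the remaining situation $r=1$, some edge of $C_j$ lies in $C_i$, and $i$ has
at least $\Delta-1$ larger neighbours. Thus $K_{ij}\ge1$ and
$\sigma_i(\Delta)\ge\binom\Delta2$, whence
\[
\Lambda_i\ge\Delta-1+\delta_j\ge2\Delta-2-\kappa\ge c.
\]

\medskip\noindent\textit{Case 2: $2\le r\le\Delta-1$.}
For $j<u\le i$, let $\beta_u$ be the number of edges of $C_j$ at $u$, so that
$\sum_u\beta_u\le2$. The vertex $u$ has at least $\Delta+1-r-\beta_u$
neighbours larger than $i$, and the $t$-th smallest of them is at least $i+t$.
Consider the numbers
\[
i+t-u\qquad(j<u\le i,\quad1\le t\le\Delta+1-r).
\]
There are $r(\Delta+1-r)\ge2(\Delta-1)$ of them, their mean is $(\Delta+1)/2$,
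one equals $\Delta$, and the rest are smaller. After at most two are discarded,
they are lower bounds for the lengths of distinct edges of $C_i$. Hence
\[
\sigma_i(\Delta)\ge(\Delta-1)(\Delta+1)-\Delta-(\Delta-1)=\Delta(\Delta-2),
\]
and \eqref{eq:basic} gives $\Lambda_i\ge2(\Delta-2)\ge c$.

\medskip\noindent\textit{Case 3: $r\ge\Delta$.}
Here $q\ge2\kappa$. By Lemma~\ref{lem:cuts}(c), $\sigma_i(\Delta)\ge3$ if
$\Delta=3$ and $\sigma_i(\Delta)\ge8$ if $\Delta=4$, so \eqref{eq:basic}
suffices for these degrees. Let $\Delta\ge5$, so that $h\ge\kappa+1$. If
$|k-i|<h$, then all indices in $W_k$ are within $\Delta-1$ of $i$, and none of
them belongs to a neck. Lemmas~\ref{lem:cuts}(d) and~\ref{lem:budget} now give
\[
\Lambda_i\ge\frac{\Delta+2}{2\Delta+2}\,\sigma_i(h)+q\delta_i.
\]

If $C_i$ is small, then $\delta_i\ge\frac12(\Delta-q)$, and
$\sigma_i(h)\ge\kappa q$ by Lemma~\ref{lem:cuts}(c). So
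$\Lambda_i\ge\frac12q(\Delta+\kappa-q)$. This concave function of $q$ equals
$c$ at $q=2\kappa$ and at $q=\Delta-\kappa$, and $q$ lies between these values.

If $C_i$ is not small, then $\sigma_i(h)\ge2c-\kappa$ by
Lemma~\ref{lem:cuts}(c). Indeed, for odd $\Delta$ we have $q\ge\Delta-1$ and
$\sigma_i(2)\ge2\Delta-3$. For even $\Delta$ we have $q\ge\Delta$ and
$\sigma_i(h)\ge4\Delta-10$, using $\sigma_i(3)$ when $\Delta=6$ and
$\sigma_i(4)$ when $\Delta\ge8$. Consequently
\[
\Lambda_i\ge\frac{(\Delta+2)(2c-\kappa)}{2\Delta+2}
=c+\frac{\kappa(\Delta-2\kappa-2)}{2\Delta+2}\ge c.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:upper}
If $n\ge\Delta+3$, then
\[
\Delta-\lambda_1(H_n)\le\frac{c\pi^2}{4(n-\Delta-2)^2}.
\]
\end{proposition}

\begin{proof}
Let $t_0=0$ and $t_k=|V_2|+\cdots+|V_{k+1}|$ for $k\ge1$. Put $t(v)=0$ on $F$
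and $t(v)=t_k$ on $V_k$. For $v\in V_k$ with $k\ge1$, the numbering of $H$
gives
\[
\Delta+4-|V_k|-|V_{k+1}|\le v-t_k\le\Delta+3-|V_{k+1}|.
\]
Hence $1\le v-t(v)\le\Delta+2$, and this also holds on $F$.

Let $T=n-\Delta-2$. Define $f(t)=\cos(\pi t/(2T))$ for $0\le t\le T$ and
$f(t)=0$ for $t\ge T$, and set $y_v=f(t(v))$. Then $y_v=0$ for $v>n$. The
number of edges between $V_k$ and $V_{k+1}$ is $c/|V_{k+2}|=c/(t_{k+1}-t_k)$,
and every other edge of $H$ joins two equal values of $y$. By
\eqref{eq:laplace} and the Cauchy--Schwarz inequality,
\[
y^{\mathsf T}(\Delta I-A(H_n))y
=c\sum_{k\ge0}\frac{(f(t_{k+1})-f(t_k))^2}{t_{k+1}-t_k}
\le c\int_0^Tf'(t)^2\,dt=\frac{c\pi^2}{8T}.
\]
Since $f^2$ is nonincreasing and $t(v)\le v-1$, we have
$y_v^2\ge\int_{v-1}^vf(t)^2\,dt$, and so $\|y\|_2^2\ge T/2$. The Rayleigh
principle finishes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
Every $G\in\mathcal G^*(n,\Delta)$ satisfies
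\[
\Delta-\lambda_1(G)\ge4c\sin^2\frac{\pi}{4n+12\Delta^2+2}.
\]
\end{proposition}

\begin{proof}
Put $\mu=\Delta-\lambda_1(G)>0$. Label the vertices so that the Perron vector
satisfies $0<x_1\le\cdots\le x_n$, and form $\widehat G$ and the weights $w_k$
for this order. Set $x_u=0$ for $u\le0$, and let $g_i=x_{i+1}-x_i\ge0$ for
$0\le i<n$. By \eqref{eq:laplace},
$\mu x_v=\sum_{u:\,uv\in E(\widehat G)}(x_v-x_u)$ for $1\le v\le n$. When these
equations are summed over $v>k$, only the edges of $C_k$ survive, and we obtain
\begin{equation}\label{eq:flux}
J_k:=\mu\sum_{v>k}x_v=\sum_{uv\in C_k}|x_v-x_u|=\sum_{i=0}^{n-1}K_{ik}g_i
\qquad(0\le k<n).
\end{equation}
In particular, $g_i\le J_i\le J_0$ for every $i$.

Fix $1\le v\le n$ and write $x_v=\sum_{i<v}g_i$. Use $g_i\le J_0$ for
$i<\Delta$ and Lemma~\ref{lem:load} for $i\ge\Delta$. As all terms are
nonnegative, \eqref{eq:flux} gives
\begin{align*}
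cx_v&\le c\Delta J_0+\sum_{\Delta\le i<v}\Lambda_ig_i
\le c\Delta J_0+\sum_{0\le k<\min\{n,\,v+\Delta\}}w_kJ_k\\
&=\mu\sum_{u=1}^nx_u\Bigl(c\Delta+\sum_{0\le k<\min\{u,\,v+\Delta\}}w_k\Bigr).
\end{align*}
By \eqref{eq:budget} and $c\Delta+\Delta+\Delta^2\le3\Delta^2$, it follows that
\[
cx_v\le\mu\sum_{u=1}^n\bigl(\min\{u,v\}+3\Delta^2\bigr)x_u.
\]
The matrix $(\min\{u,v\}+3\Delta^2)_{u,v=1}^n$ is the principal submatrix of
$M_N$ on its last $n$ indices, where $N=n+3\Delta^2$. Multiplying by $x_v$,
summing over $v$ and applying Lemma~\ref{lem:min}, we conclude that
\[
c\|x\|_2^2\le\frac{\mu\|x\|_2^2}{4\sin^2\frac{\pi}{4N+2}}.\qedhere
\]
\end{proof}

Since $H_n\in\mathcal G^*(n,\Delta)$, Propositions~\ref{prop:upper}
and~\ref{prop:lower} give the two inequalities of Theorem~\ref{thm:main}. For
fixed $\Delta$, both bounds equal $c_\Delta\pi^2/(4n^2)+O_\Delta(n^{-3})$, which
proves the asymptotic formula.

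\end{document}
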